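# Estimation of Linear Functionals in Multilayer Panels when Adoption Responds to Past Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study low-rank multilayer panels in which treatment adoption depends, in an arbitrary and unknown way, on the latent factors and on the past outcomes of all units. Existing matrix-completion theory for staggered adoption excludes such feedback. We show that its cost is governed by the *total notice* $\Lambda$: the delay between an adoption decision and its implementation, summed over layers. With $N$ units, $T$ periods, $K$ layers and noise level $\sigma$, the minimax mean squared error for the average counterfactual of the treated is of order
$$\sigma^2\left(\frac1{NT}+\frac1{KT+N\Lambda}\right).$$
We also find the minimax rate of every post-period bilinear form when the layers have a common notice. Without notice, feedback makes additional units useless in a single panel. With notice, a product-limit estimator removes the selection bias without any model for adoption. We give confidence intervals that are asymptotically valid uniformly over adoption rules.

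## 1 Introduction

Governments, firms and individuals adopt policies because of what they have recently observed. Low-rank methods for staggered adoption nevertheless treat the adoption pattern as fixed. This lets adoption depend on the latent signal, but not on the noise, and hence not on the observed outcomes. For example, Bordino, Berrett and Klopp (2026) note that the COVID-19 policies they analyze were presumably driven by disease burden, while their theory concerns a deterministic mask. Two questions arise. How accurately can counterfactuals be estimated when adoption responds to outcomes? And which features of the data protect against the resulting bias?

The bias can be severe. Take one layer with a constant signal and Gaussian noise. Let a unit adopt at time $T_0+1$ exactly when its shocks up to time $T_0-L$ have a positive sum. The difference-in-differences imputation of the treated counterfactual mean then has bias $2\sigma\sqrt{2(T_0-L)/\pi}/T_0$. For $T_0=T/2$ and $L\le T_0/2$, this is of the order of $\sqrt N$ standard errors.

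We answer both questions while leaving the adoption rule unrestricted, apart from its timing and the survival of enough untreated units. A layer has *notice* $L$ if adoption cannot react to the last $L$ outcomes before it takes effect. Reporting delays and legislative lags create notice. Our rate has the following special cases.

| Design | Minimax squared error |
|---|---|
| Exogenous adoption | $\sigma^2/(NT)$ |
| One layer, no notice | $\sigma^2/T$ |
| One layer, notice $L$ | $\sigma^2/(T+NL)$ |
| $K$ layers, no notice | $\sigma^2/\{T\min(K,N)\}$ |
| No notice in the target layer, one exogenous auxiliary layer | $\sigma^2/(NT)$ |

Thus the exogenous rate survives exactly when $\Lambda\gtrsim T$ or $K\gtrsim N$. Under exogenous adoption, pooling layers improves the average effect by at most a constant factor. Under feedback, one auxiliary layer can reduce its squared error by a factor of $N$.

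**Related work.** Matrix completion was brought to causal panels by Athey et al. (2021) and Bai and Ng (2021). Choi and Yuan (2026), Yan and Wainwright (2024) and Xia, Yan and Wainwright (2024) developed inference under staggered adoption. Bordino, Berrett and Klopp (2026) introduced the multilayer problem studied here and found how pooling affects bilinear forms. In all these works the mask is independent of the noise.

Selection on past shocks has been a concern since Ashenfelter and Card (1985). Ghanem, Sant'Anna and Wüthrich (2022) characterize when it is compatible with parallel trends. The closest work is Arkhangelsky and Hirshberg (2023). For i.i.d. units with a common adoption date and overlap, they prove that synthetic control is asymptotically normal under selection on latent factors and past outcomes. Their result requires pre-treatment outcomes to approximate the latent factors well enough. Zhang (2026) studies dynamic selection with latent heterogeneity, including staggered adoption. To our knowledge, no earlier work determines the minimax rate under feedback or identifies the role of notice.

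Our estimator borrows several ideas. Multiplying one-step ratios along a shrinking sample is the principle of the Kaplan–Meier (1958) and Aalen–Johansen (1978) estimators, and of the chain ladder (Mack, 1993). Diggle, Farewell and Henderson (2007) apply martingale methods to longitudinal dropout. Chained and sequential panel estimators appear in Bellégo, Benatia and Dortet-Bernadet (2025) and, under strict exogeneity, in Arkhangelsky and Samkov (2024). The use of outcomes as instruments in factor models goes back to Holtz-Eakin, Newey and Rosen (1988).

**Notation.** We write $[n]=\{1,\dots,n\}$, and intervals are sets of integers. Subscripts select rows or subarrays, and $\bullet$ denotes a full index set. Restricted vectors are padded with zeros when needed. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on the rank $r$ and the conditioning constant $\kappa$.

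## 2 Bilinear form estimation with endogenous adoption

### 2.1 Statistical setting and main result

The untreated outcomes are $\mathcal Y=\mathcal M+\mathcal E\in\mathbb R^{N\times T\times K}$. The signal is deterministic and follows the Tucker2 model
$$\mathcal M_{itj}=u_i^\top\mathcal C_jv_t,\qquad u_i,v_t\in\mathbb R^r,\quad \mathcal C_j\in\mathbb R^{r\times r}.$$
The matrices $U$ and $V$ have rows $u_i^\top$ and $v_t^\top$. Unit $i$ adopts in layer $j$ at time $A_{ij}\in(T_0,T]\cup\{\infty\}$. We observe the adoption times and the entries $\mathcal Y_{itj}$ with $t<A_{ij}$. Treated outcomes are not modeled.

Let $(\mathcal F_t)$ be a filtration, with $\mathcal F_t=\mathcal F_0$ for $t<0$. The noise entries are independent and centered, and
$$\mathbb Ee^{\lambda\mathcal E_{itj}}\le e^{\lambda^2\sigma^2/2}\ \ (\lambda\in\mathbb R),\qquad \mathcal E_{\bullet t\bullet}\text{ is }\mathcal F_t\text{-measurable and independent of }\mathcal F_{t-1}.\tag{1}$$
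Their variances may differ. Layer $j$ has notice $L_j\in\{0,\dots,T\}$, meaning that
$$\{A_{ij}\le t\}\in\mathcal F_{t-1-L_j}\qquad\text{for all }i\in[N],\ t\in[T].\tag{2}$$
We put $\Lambda=\sum_jL_j$.

The case $L_j=0$ allows any non-anticipating rule. The case $L_j=T$ is exogenous adoption, and includes a layer that is never treated. Decisions may depend on the whole signal, on private information, and on past outcomes of every unit in every layer. They may be coordinated across units.

Fix a layer $k$ and nonzero vectors $x\in\mathbb R^N$ and $y\in\mathbb R^T$, with $y$ supported on $(T_0,T]$. Our first target is $\mu=x^\top\mathcal M_{\bullet\bullet k}\,y$. Section 4 reduces the average effect on the treated to this case. The rate is
$$\Upsilon=\sigma^2\left\{\frac{\|x\|_2^2\|y\|_1^2}{KT}+\frac{\|x\|_1^2\|y\|_2^2}{KN}+\frac{\|x\|_1^2\|y\|_1^2}{NT}+\frac{\|x\|_1^2\|y\|_1^2}{KT+N\Lambda}\right\}.\tag{3}$$
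The first three terms are the costs of learning the unit factors, the time factors and the target core. They are worst-case versions of the three terms of Bordino, Berrett and Klopp (2026). The fourth term is the price of feedback. For a single entry it is at most the first term, but for an average it can dominate all the others.

### 2.2 Proposed methodology

Let $Z\in\mathbb R^{N\times r}$ be a rough estimate of the unit factors. For a set of units $S$ observed throughout a time set $B$ in layer $j$, define
$$H_j(S,B)=N^{-1}Z_S^\top\mathcal Y_{S,B,j},\qquad G(S)=N^{-1}Z_S^\top U_S.$$
Without noise, $H_j(S,B)=G(S)\mathcal C_jV_B^\top$. Cut time into blocks $B_b$, and let $S_b$ be the units still observed at the end of $B_b$. To compare different blocks we need the matrices $G(S_0)G(S_b)^{-1}$.

Estimating these matrices from old data is biased, because $S_b$ was selected using the noise in those data. With notice, however, $S_{b+1}$ is determined before block $B_b$ begins. That block therefore provides fresh noise for a comparison of $S_b$ with $S_{b+1}$. We estimate $G(S_b)G(S_{b+1})^{-1}$ from it and multiply the results. Each unit leaves only once, so the errors do not grow with the number of blocks.

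**Algorithm 1.**

1. Set $q=\lfloor T_0/3\rfloor$ and $B_\star=(q,2q]$. Let $Z$ be $\sqrt N$ times the matrix of the leading $r$ left singular vectors of $\mathcal Y_{\bullet,[q],k}$.
2. If $N\Lambda\ge KT$, use the *chained mode*, with $\ell_j=\min(\lceil L_j/2\rceil,q)$. Otherwise use the *plug-in mode*, with $\ell_j=1$. Set $\pi_j=\ell_j/\sum_{j'}\ell_{j'}$.
3. Split the units into two folds by independent fair coins. Run Steps 4–7 twice, with each fold as $F$ and the other as $F'$.
4. Compute
$$Q_\star=H_k(F',B_\star)^\top/q,\qquad\widehat\Gamma_j=H_j(F,B_\star)Q_\star,\qquad\widehat U=\frac1K\sum_j\mathcal Y_{F,B_\star,j}Q_\star\widehat\Gamma_j^{-1}.$$
5. For each $j$ with $\pi_j>0$, form the blocks $B_b=(T_0+(b-1)\ell_j,\,T_0+b\ell_j]\cap[T]$ for $b=0,\dots,n$, where $B_n$ is the last nonempty one. Let $S_b$ and $S'_b$ be the units of $F$ and $F'$ with $A_{ij}>\max B_b$.
6. In the plug-in mode, set $\widehat P_b=(Z_{S_b}^\top\widehat U_{S_b}/N)^{-1}$. In the chained mode, set $\widehat P_0=I_r$ and, for $b<n$,
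$$Q_b=H_j(S'_b,B_b)^\top/\ell_j,\qquad\widehat P_{b+1}=\widehat P_b\{H_j(S_b,B_b)Q_b\}\{H_j(S_{b+1},B_b)Q_b\}^{-1}.$$
7. Compute
$$\widehat g_j=\sum_{b=1}^n\widehat P_bH_j(S_b,B_b)y_{B_b},\qquad\widehat\beta=\sum_j\pi_j\widehat\Gamma_j^{-1}\widehat g_j,\qquad\widehat\mu^F=x_F^\top\widehat U\widehat\Gamma_k\widehat\beta.$$
8. Let $\widetilde\mu$ be the sum of the two values $\widehat\mu^F$, or $0$ if a required inverse does not exist. Return its projection $\widehat\mu$ onto $[-\|x\|_1\|y\|_1,\ \|x\|_1\|y\|_1]$.

The dependence of the blocks, sets and products on $j$ is suppressed. The matrices $Q_\star$ and $Q_b$ are instruments for the time factors, and come from the other fold. The cost is one truncated singular value decomposition and $O(NTKr^2)$ further operations.

## 3 Theoretical analysis

### 3.1 Upper bound

**Assumption A1.** We have $\|u_i\|\le1$ and $\|v_t\|\le1$, and the singular values of each $\mathcal C_j$ lie in $[1/\kappa,1]$. Every interval $B\subseteq[T]$ with $|B|\ge m$ satisfies $V_B^\top V_B\succeq(|B|/\kappa)I_r$. With probability at least $1-(NT)^{-3}$,
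$$\sum_{i:A_{ij}=\infty}u_iu_i^\top\succeq\frac N\kappa I_r\qquad\text{for all }j\in[K].$$

**Assumption A2.** We have $r\le m\le T_0/3$ and $T/\kappa\le T_0\le T-T/\kappa$. Each $L_j$ is either $0$ or at least $2m-1$.

**Assumption A3.** For a sufficiently small $c_0=c_0(r,\kappa)$,
$$\iota^2:=\frac{(1+\sigma^2)\log(NTK)}{\min(N,T)}\le c_0,\qquad (NT)^{-2}\le\sigma^2\le\kappa\max(1,N/K).$$

Let $\mathcal P$ be the class of all signals, noise laws and adoption rules satisfying (1), (2) and A1.

**Theorem 1.** *Under A2 and A3, Algorithm 1 satisfies*
$$\sup_{\mathcal P}\mathbb E(\widehat\mu-\mu)^2\le C\Upsilon+C\frac{\sigma^2\|x\|_1^2\|y\|_2^2}N\sum_j\pi_j^2.$$
*The right-hand side is at most a constant multiple of $\Upsilon$ if the $L_j$ are all equal, if $K\le\kappa$, or if $\|y\|_2^2\le\kappa\|y\|_1^2/T$.*

There is no condition on the number or sizes of the adoption cohorts. Each unit may adopt at its own date, and its adoption may be a deterministic function of the past.

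### 3.2 Discussion of the assumptions

The last part of A1 is the usual requirement that never-adopters span the unit factors. They may be selected by the adoption rule, and no unit needs to be known in advance to remain untreated.

The condition on $V$ says that $m$ consecutive periods reveal all the factors. Some such condition is needed. If $v_t=0$ throughout the notice periods, the construction in Section S1.2 shows that notice can be worthless.

Notice $L$ implies every shorter notice, so the algorithm only needs lower bounds on the $L_j$. In particular, a notice strictly between $0$ and $2m-1$ can be rounded down to $0$. We do not determine the rate in that range, which is empty when $m=1$.

Assumption A3 holds when $\sigma$ is of constant order and $\min(N,T)\gg\log(NTK)$. The signal has singular values of order $\sqrt{NT}$. For bounded $K$, A3 is therefore the usual spectral signal-to-noise condition, up to a logarithm. Independence of the noise over time is used in an essential way, and we make no claim for serially correlated noise.

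### 3.3 Minimax lower bound

**Theorem 2.** *Assume A2, A3 and $\kappa\ge64r$. For all $x$, $y$ and $k$ as in Section 2.1,*
$$\inf_{\check\mu}\sup_{\mathcal P}\mathbb E(\check\mu-\mu)^2\ge c\Upsilon,$$
*where the infimum is over all, possibly randomized, estimators. The bound already holds for i.i.d. $\mathcal N(0,\sigma^2)$ noise.*

The fourth term of (3) comes from two adoption rules that produce the same joint law of pre-period outcomes and adoption times. They retain never-adopters with slightly different loadings, and a change in the later time factors conceals the difference. Only observations made during the notice periods can tell the two rules apart.

## 4 Average effects on the treated

### 4.1 Minimax rate

Define the counterfactual mean over the treated cells, normalized by the panel size, as
$$\theta=\frac1{NT}\sum_i\sum_{t\ge A_{ik}}\mathcal M_{itk}.$$
Suppose there are $n_1$ treated cells in layer $k$. The average effect on the treated is their observed mean outcome minus $NT\theta/n_1$, so estimating it amounts to estimating $\theta$.

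Take $x_i=1/N$ and $y_t=\mathbf 1\{t>T_0\}/T$. Subtracting the observed part of $\mu$ gives
$$\widehat\theta=\widehat\mu-\sum_{i,t}x_iy_t\mathbf 1\{t<A_{ik}\}\mathcal Y_{itk}.\tag{4}$$

**Corollary 3.** *Under the assumptions of Theorem 2, for arbitrary layer-specific notices allowed by A2,*
$$\inf_{\check\theta}\sup_{\mathcal P}\mathbb E(\check\theta-\theta)^2\asymp\sigma^2\left(\frac1{NT}+\frac1{KT+N\Lambda}\right),$$
*and $\widehat\theta$ attains this rate.*

### 4.2 Confidence intervals

In the chained mode the error is asymptotically a martingale, which we now describe. Let $\omega(S,\mathbf a)$ be the least-norm vector supported on $S$ with $U^\top\omega=\mathbf a$. Let $\psi(B,\mathbf c)$ be the least-norm vector supported on $B$ with $V^\top\psi=\mathbf c$. Each is set to zero if the corresponding Gram matrix is singular. For a fold $F$, put
$$\mathbf a_j=\mathcal C_j^{-\top}\mathcal C_k^\top U_F^\top x_F,\qquad\mathbf c_j=\mathcal C_j^{-1}\mathcal C_kV^\top y,\qquad\bar{\mathbf c}_b=\sum_{t>\max B_b}y_tv_t.$$
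Define $h^F\in\mathbb R^{N\times T\times K}$ by its layers
$$\begin{aligned}h^F_j={}&K^{-1}\{x_F-\omega(F,\mathbf a_k)\}\psi(B_\star,\mathbf c_j)^\top+(\mathbf 1\{j=k\}-\pi_j)\,\omega(F,\mathbf a_j)\psi(B_\star,\mathbf c_k)^\top\\&+\pi_j\sum_{b=1}^n\omega(S_b,\mathbf a_j)y_{B_b}^\top+\pi_j\sum_{b=0}^{n-1}\{\omega(S_b,\mathbf a_j)-\omega(S_{b+1},\mathbf a_j)\}\psi(B_b,\bar{\mathbf c}_b)^\top.\end{aligned}\tag{5}$$
Let $h$ be the sum of $h^F$ over both folds. Obtain $\widehat h$ by replacing $U_F$, $\mathcal C_j$ and $v_t$ in (5) with $\widehat U$, $\widehat\Gamma_j$ and
$$\widehat v_t=\widehat\Gamma_k^{-1}(Z_S^\top\widehat U_S)^{-1}Z_S^\top\mathcal Y_{S,t,k},\qquad S=\{i\in F:A_{ik}>t\},\quad t>q.$$
Put $\widehat{\mathsf v}=\sigma^2\|\widehat h\|_F^2$.

**Theorem 4.** *Fix $K$, $r$, $\kappa$ and $\alpha\in(0,1)$. Consider any sequence of models in $\mathcal P$ satisfying A2 and A3, with $N\Lambda\ge KT$ and $\iota\to0$.*

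*(i) We have $\widetilde\mu-\mu=\langle h,\mathcal E\rangle+o_P(\Upsilon^{1/2})$ and $\widehat{\mathsf v}=\sigma^2\|h\|_F^2+o_P(\Upsilon)=O_P(\Upsilon)$.*

*(ii) The interval*
$$\widetilde\mu\pm\left\{(\Upsilon+\widehat{\mathsf v})\log\frac{\Upsilon+\widehat{\mathsf v}}{\Upsilon\alpha^2}\right\}^{1/2}$$
*has asymptotic coverage at least $1-\alpha$ and length $O_P(\Upsilon^{1/2})$.*

*(iii) Both statements hold for $\theta$, on using $\widetilde\mu$ in (4) to define $\widetilde\theta$ and subtracting $x_iy_t\mathbf 1\{t<A_{ik}\}$ from $h_{itk}$ and $\widehat h_{itk}$. Suppose in addition that the noise is $\mathcal N(0,\sigma^2)$, that the vectors $A_{i\bullet}$ are independent across units, and that $\widehat{\mathsf v}/\Upsilon$ is bounded away from zero in probability. Then $(\widetilde\theta-\theta)/\widehat{\mathsf v}^{1/2}$ converges in law to $\mathcal N(0,1)$.*

Since the sequence is arbitrary, the coverage in (ii) is uniform over adoption rules. The wider-than-normal boundary, due to Robbins (1970), allows coordinated adoption to make the variance random even in the limit. Independence in (iii) holds, for example, when each unit reacts to its own history and to the signal.

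# Supplementary Material

Section S1 contains the proofs. Section S2 states the standard facts (F1)–(F5) that they use.

## S1 Proofs

### S1.1 Proofs for Section 3.1

The coins are independent of the data. In all martingale arguments we condition on them and fix the working fold $F$. For an event $\mathcal B$, write $\|X\|_{\mathcal B}=(\mathbb E\|X\|^2\mathbf 1_{\mathcal B})^{1/2}$.

**Notation for the proofs.** In layer $j$, put
$$G_b=G(S_b),\qquad D_b=S_b\setminus S_{b+1},\qquad\Delta_b=G_b-G_{b+1}=G(D_b).$$
Note that $S_0=F$ and that $\|G(S)\|\le1$ for all $S$. For Step 4, put
$$R=V_{B_\star}^\top Q_\star,\quad\Gamma_j=G_0\mathcal C_jR,\quad U^*=U_FG_0^{-1},\quad\beta=R^{-1}V^\top y,$$
$$e_j=\mathcal E_{F,B_\star,j}Q_\star,\qquad\zeta_j=Z_F^\top e_j/N.$$
Then
$$\widehat\Gamma_j=\Gamma_j+\zeta_j,\qquad\mathcal Y_{F,B_\star,j}Q_\star=U^*\Gamma_j+e_j,\qquad\mu^F:=x_F^\top U_F\mathcal C_kV^\top y=x_F^\top U^*\Gamma_k\beta.$$
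In the chained mode, also put
$$\widetilde Q_b=Q_b(\mathcal C_jV_{B_b}^\top Q_b)^{-1},\quad\xi_b=Z_{D_b}^\top\mathcal E_{D_b,B_b,j}\widetilde Q_b/N,\quad\eta_b=Z_{S_{b+1}}^\top\mathcal E_{S_{b+1},B_b,j}\widetilde Q_b/N.$$
Call $G(S)$ *regular* if $\sigma_{\min}(G(S))\ge1/(8\kappa)$. Call an instrument $Q$ for a time set $B$ *regular* if $\|Q\|\le2|B|^{-1/2}$ and $\sigma_{\min}(V_B^\top Q)\ge1/(16\kappa^3)$. A quantity multiplied by a vanishing indicator is defined to be zero.

**The filtration.** Let $s=\min B_b-1$. By (2), $S_b$ and $S'_b$ are $\mathcal F_s$-measurable in both modes. In the chained mode so is $S_{b+1}$, because
$$\max B_{b+1}-1-L_j\le s+2\ell_j-1-L_j\le s.$$
Order the pairs $(j,b)$ by $s$, breaking ties by $j$. Let $\mathcal H_{jb}$ be generated by $\mathcal F_s$, all the noise of $F'$, and the noise $\mathcal E_{F,B_{b'},j'}$ of all earlier pairs $(j',b')$. These $\sigma$-fields increase along the ordering.

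By (1), the noise after time $s$ has independent entries and is independent of $\mathcal F_s$. Hence $\mathcal E_{F,B_b,j}$ is independent of $\mathcal H_{jb}$. The sets just mentioned, the instrument $Q_b$ and all quantities of Step 4 are $\mathcal H_{jb}$-measurable. We write $\mathbb E_b$ for expectation given $\mathcal H_{jb}$.

Similarly, $\mathcal E_{F,B_\star,\bullet}$ is independent of $\mathcal H_\star=\mathcal F_q\vee\sigma(\mathcal E_{F'\bullet\bullet})$, which determines $Z$ and $Q_\star$.

**Lemma S1.** *There is an event $\mathcal A$ with $\mathbb P(\mathcal A^c)\le C(NT)^{-3}$ on which the following hold for both folds.*

*(a) $\|Z-UO\|_F\le C\iota\sqrt N$ for a matrix $O$ with singular values in $[1,\sqrt\kappa]$.*

*(b) If $S$ contains the never-adopters of one fold in one layer, then $U_S^\top U_S\succeq N I_r/(4\kappa)$ and $G(S)$ is regular.*

*(c) Each instrument $Q=H_j(S',B)^\top/|B|$ used by the algorithm is regular, and satisfies $\|Q-V_B\mathcal C_j^\top G(S')^\top/|B|\|_F\le C\iota|B|^{-1/2}$.*

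*(d) All rows of all $e_j$ and all matrices $\eta_b$ have norm at most $C\iota$. So do the vectors $Z_S^\top\mathcal E_{S,t,k}/N$ with $t>q$ and $S=\{i\in F:A_{ik}>t\}$.*

*Proof.* By A1, $N I_r/\kappa\preceq U^\top U\preceq NI_r$. The signal in $\mathcal Y_{\bullet,[q],k}$ has $r$th singular value at least $\kappa^{-2}\sqrt{Nq}$, and $q\asymp T$. Facts (F1) and (F2) give (a), with $O$ equal to $(U^\top U/N)^{-1/2}$ times an orthogonal matrix.

Next condition on the data and apply (F3) to the coins. On the event in A1, the Gram bound in (b) fails with probability at most $2Kr\exp\{-N/(16\kappa)\}$. When it holds, (a) gives
$$\sigma_{\min}(G(S))\ge\sigma_{\min}(O^\top U_S^\top U_S/N)-C\iota\ge1/(8\kappa).$$

The difference in (c) equals $\mathcal E_{S',B,j}^\top Z_{S'}/(N|B|)$, where $Z$ and $S'$ are determined before $B$ begins. Each coordinate of $Z_{S'}^\top\mathcal E_{S',t,j}/N$ is thus conditionally sub-Gaussian with variance proxy $\sigma^2/N$. A union bound gives the inequality in (c). Regularity follows from A1 and (b), since every such $B$ has length at least $m$.

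Given regular instruments, each coordinate of the quantities in (d) is conditionally sub-Gaussian with variance proxy at most $C\sigma^2/\min(N,T)$. There are at most $CNTK$ coordinates, so another union bound finishes the proof. ∎

Let $\mathcal A_0\supseteq\mathcal A$ be the event that $G_0$ and $Q_\star$ are regular and the rows of all $e_j$ obey the bound in (d). It belongs to $\mathcal F_{2q}$.

**Lemma S2.** *On $\mathcal A_0$, the matrices $\Gamma_j^{\pm1}$ and $\widehat\Gamma_j^{\pm1}$ and the rows of $U^*$ have norm at most $C$. Also $\|\beta\|\le C\|y\|_1$, while $\zeta_j$ and the rows of $\widehat U-U^*$ have norm at most $C\iota$. For every fixed $w\in\mathbb R^N$,*
$$\|\zeta_j\|_{\mathcal A_0}\le\frac{C\sigma}{\sqrt{NT}},\qquad\|(\widehat U-U^*)^\top w_F\|_{\mathcal A_0}\le C\sigma\left(\frac{\|w\|_2}{\sqrt{KT}}+\frac{\|w\|_1}{\sqrt{NT}}\right).$$

*Proof.* We have $\|\zeta_j\|\le\|e_j\|_F/\sqrt N\le C\iota$. The remaining pathwise bounds follow from regularity and the identity
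$$\widehat U-U^*=\frac1K\sum_j(e_j-U^*\zeta_j)\widehat\Gamma_j^{-1}=\frac1K\sum_je_j\Gamma_j^{-1}-\frac1K\sum_j(e_j\Gamma_j^{-1}+U^*)\zeta_j\widehat\Gamma_j^{-1}.\tag{S1}$$
Condition on $\mathcal H_\star$, with $G_0$ and $Q_\star$ regular. The rows of all the $e_j$ are then independent and centered, with second moments at most $C\sigma^2/T$. As $\|Z\|_F^2=rN$, this bounds $\zeta_j$.

It also bounds the second moment of $K^{-1}\sum_jw_F^\top e_j\Gamma_j^{-1}$ by $C\sigma^2\|w\|_2^2/(KT)$. On $\mathcal A_0$, the last sum in (S1) contributes at most $C\|w\|_1K^{-1}\sum_j\|\zeta_j\|$. ∎

In both modes, define
$$\nu_b=\mathbf 1\{G_b\text{ regular}\}\,G_b^{-1}Z_{S_b}^\top\mathcal E_{S_b,B_b,j}\,y_{B_b}/N.$$
Then $\nu_0=0$, $\mathbb E_b\nu_b=0$ and $\mathbb E_b\|\nu_b\|^2\le C\sigma^2\|y_{B_b}\|_2^2/N$. On $\mathcal A$,
$$\widehat g_j-\Gamma_j\beta=\sum_{b=1}^n(\widehat P_bG_b-G_0)\mathcal C_jV_{B_b}^\top y_{B_b}+\sum_{b=1}^n\widehat P_bG_b\nu_b.\tag{S2}$$

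The next lemma controls the product in the chained mode. Let $\chi_b$ indicate that $G_b$, $G_{b+1}$ and $Q_b$ are regular, and put $\widetilde\eta_b=\eta_b\mathbf 1\{\|\eta_b\|\le1/(16\kappa)\}$. For $b<n$ define
$$\rho_b=\chi_bG_b^{-1}\{\xi_b-(\Delta_b+\xi_b)(G_{b+1}+\widetilde\eta_b)^{-1}\widetilde\eta_b\},\qquad\Xi_0=I_r,\quad\Xi_{b+1}=\Xi_b(I_r+\rho_b),$$
$$d_b=(\|Z_{D_b}\|_F^2+|D_b|)/N,\qquad\epsilon_j^2=\sigma^2/(N\ell_j),$$
and set $\rho_n=0$ and $d_n=0$. The sets $D_b$ are disjoint, so $\sum_bd_b\le r+1$. Also $\|\Delta_b\|\le d_b$, and $d_b$ is $\mathcal H_{jb}$-measurable.

**Lemma S3.** *In the chained mode, on $\mathcal A$,*
$$\widehat g_j-\Gamma_j\beta=G_0\sum_{b=0}^n\Xi_b(\rho_b\mathcal C_j\bar{\mathbf c}_b+\nu_b).\tag{S3}$$
*Moreover,*
$$\|\mathbb E_b\rho_b\|+\mathbb E_b\|\rho_b\|^2\le C\epsilon_j^2d_b,\qquad\max_b\mathbb E\|\Xi_b\|^2+\mathbb E\sum_bd_b\|\Xi_b\|^2\le C.\tag{S4}$$

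*Proof.* The factor $\mathcal C_jV_{B_b}^\top Q_b$ cancels in Step 6, so on $\mathcal A$
$$\widehat P_{b+1}=\widehat P_b(G_b+\xi_b+\eta_b)(G_{b+1}+\eta_b)^{-1}.$$
Multiplying by $G_{b+1}$ gives $\widehat P_{b+1}G_{b+1}=\widehat P_bG_b(I_r+\rho_b)$, and hence $\widehat P_bG_b=G_0\Xi_b$. Insert $\Xi_b-I_r=\sum_{a<b}\Xi_a\rho_a$ into (S2) and exchange the sums to obtain (S3).

Suppose $\chi_b=1$, so that $\|\widetilde Q_b\|_F^2\le C/\ell_j$. Given $\mathcal H_{jb}$, the matrices $\xi_b$ and $\eta_b$ are centered. They are independent because they involve disjoint units. Furthermore,
$$\mathbb E_b\|\xi_b\|^2\le C\epsilon_j^2d_b,\qquad\mathbb E_b\|\eta_b\|^2\le C\epsilon_j^2,\qquad\mathbb E_b\|\eta_b\|^4\le C\epsilon_j^4.\tag{S5}$$
Since $\|\rho_b\|\le C(\|\xi_b\|+d_b\|\eta_b\|)$, the bound on $\mathbb E_b\|\rho_b\|^2$ follows.

Whether or not the truncation is active,
$$\|(G_{b+1}+\widetilde\eta_b)^{-1}\widetilde\eta_b-G_{b+1}^{-1}\eta_b\|\le C\|\eta_b\|^2.\tag{S6}$$
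The terms of $\rho_b$ containing $\xi_b$ have mean zero by independence. Thus (S6) gives $\|\mathbb E_b\rho_b\|\le C\|\Delta_b\|\epsilon_j^2$.

As $\epsilon_j\le1$, we deduce that $\mathbb E_b\|\Xi_{b+1}\|_F^2\le(1+C'd_b)\|\Xi_b\|_F^2$ for a constant $C'$. Put
$$\Phi_b=\exp\Big\{-(C'+1)\sum_{a<b}d_a\Big\}\|\Xi_b\|_F^2.$$
Then $\mathbb E_b\Phi_{b+1}\le e^{-d_b}\Phi_b\le(1-e^{-r-1}d_b)\Phi_b$. Therefore $\mathbb E\Phi_b\le r$ and $\mathbb E\sum_bd_b\Phi_b\le re^{r+1}$. The exponential factor is bounded below, which proves (S4). ∎

**Proof of Theorem 1.** On $\mathcal A$ we have
$$\widehat\mu^F-\mu^F=x_F^\top(\widehat U-U^*)\Gamma_k\beta+x_F^\top\widehat U\zeta_k\beta+x_F^\top\widehat U\widehat\Gamma_k\Big(X-\sum_j\pi_j\widehat\Gamma_j^{-1}\zeta_j\beta\Big),\tag{S7}$$
where $X=\sum_j\pi_j\widehat\Gamma_j^{-1}(\widehat g_j-\Gamma_j\beta)$. Lemma S2 gives $\|x_F^\top\widehat U\|\le C\|x\|_1$, and
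$$\|\widehat\mu^F-\mu^F\|_{\mathcal A}\le C\Upsilon^{1/2}+C\|x\|_1\|X\|_{\mathcal A}.$$
It remains to bound $X$.

*Chained mode.* On $\mathcal A$, (S3) shows that $X=X_1+X_2$, where
$$X_1=\mathbf 1_{\mathcal A_0}\sum_{j,b}\pi_j\widehat\Gamma_j^{-1}G_0\Xi_b\{(\rho_b-\mathbb E_b\rho_b)\mathcal C_j\bar{\mathbf c}_b+\nu_b\},$$
$$X_2=\mathbf 1_{\mathcal A_0}\sum_{j,b}\pi_j\widehat\Gamma_j^{-1}G_0\Xi_b(\mathbb E_b\rho_b)\mathcal C_j\bar{\mathbf c}_b.$$
The summands of $X_1$ are martingale differences along the ordering of the pairs. Also $\|\bar{\mathbf c}_b\|\le\|y\|_1$, and $\sum_j\ell_j\asymp\Lambda$ by A2. Hence (S4) gives
$$\mathbb E\|X_1\|^2\le C\sum_j\pi_j^2\Big(\epsilon_j^2\|y\|_1^2+\frac{\sigma^2\|y\|_2^2}N\Big)\le C\sigma^2\Big(\frac{\|y\|_1^2}{N\Lambda}+\frac{\|y\|_2^2}N\sum_j\pi_j^2\Big).$$

Let $J\le\min(K,\Lambda)$ be the number of layers with positive notice. By (S4) and the Cauchy–Schwarz and Minkowski inequalities,
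$$\mathbb E\|X_2\|^2\le C\|y\|_1^2\Big(\sum_j\pi_j\epsilon_j^2\Big)^2\le C\|y\|_1^2\Big(\frac{\sigma^2J}{N\Lambda}\Big)^2.$$
Since $N\Lambda\ge KT$, we have $J/(N\Lambda)\le\min(1/N,1/T)$. So the last squared factor is at most $\kappa\sigma^2/(NT)$ if $\sigma^2\le\kappa$. If instead $\sigma^2\le\kappa N/K$, then $J^2\le K\Lambda$ bounds it by $\kappa\sigma^2/(N\Lambda)$. Finally, $N\Lambda\ge(KT+N\Lambda)/2$.

*Plug-in mode.* Put $\varpi=\|\widehat U-U^*\|_F/\sqrt N$. Then $\widehat P_b^{-1}=G_bG_0^{-1}+\delta_b$ with $\|\delta_b\|\le\varpi$, and $\varpi\le C\iota$ on $\mathcal A_0$. On $\mathcal A_0$, whenever $G_b$ is regular,
$$\|\widehat P_b\|\le C,\qquad\|\widehat P_bG_b-G_0\|=\|\widehat P_b\delta_bG_0\|\le C\varpi.$$
Applying Lemma S2 to coordinate vectors gives $\|\varpi\|_{\mathcal A_0}^2\le C\sigma^2\{1/(KT)+1/(NT)\}$.

The first sum in (S2) therefore contributes at most $C\varpi\|y\|_1$ to $X$. The second contributes a sum of martingale differences, once multiplied by $\mathbf 1_{\mathcal A_0}$, with second moment at most $C\sigma^2\|y\|_2^2/(KN)$. In this mode $KT\ge(KT+N\Lambda)/2$, so $\|x\|_1^2\|X\|_{\mathcal A}^2\le C\Upsilon$.

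*Conclusion.* Add the two folds. Since $|\mu|\le\|x\|_1\|y\|_1$, the projection in Step 8 does not increase the error. It also limits the contribution of $\mathcal A^c$ to $C\|x\|_1^2\|y\|_1^2(NT)^{-3}$, which is at most $C\Upsilon$ by A3. For the last assertion, note that $\sum_j\pi_j^2\le1$ always, and that $\sum_j\pi_j^2=1/K$ when the notices are equal. ∎

### S1.2 Proofs for Section 3.3

**Proof of Theorem 2.** Take $\mathcal N(0,\sigma^2)$ noise. Index the standard basis $(\mathbf e_a)$ of $\mathbb R^r$ by residues modulo $r$, and set $\operatorname{sgn}(0)=1$. For a shift $s$ and numbers $\lambda_i,\varphi_t,\gamma_j\in[1/2,1]$, put
$$u_i=\operatorname{sgn}(x_i)\lambda_i\mathbf e_{i+s},\qquad v_t=\operatorname{sgn}(y_t)\varphi_t\mathbf e_t,\qquad\mathcal C_j=\gamma_jI_r.$$
An interval $B$ with $|B|\ge r$ contains each residue at least $|B|/(2r)$ times. So A1 holds provided that at least one eighth of each residue class of units never adopts. We have
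$$\mu=\gamma_k\sum_{i,t:\ t\equiv i+s}|x_i||y_t|\lambda_i\varphi_t.$$
Let $y^{[i]}=\sum_{t\equiv i+s}|y_t|$, whose average over $s$ is $\|y\|_1/r$. Each of the inequalities
$$\mu_0:=\sum_i|x_i|y^{[i]}\ge\frac{\|x\|_1\|y\|_1}r,\qquad\sum_i(x_iy^{[i]})^2\ge\frac{\|x\|_2^2\|y\|_1^2}{r^2}$$
therefore holds for some $s$. It suffices to prove a lower bound for each term of (3), choosing $s$ separately each time.

*The first three terms.* Let nobody adopt, and start from $\lambda_i=\varphi_t=\gamma_j=3/4$. Consider three pairs of perturbations:

- Move $(\lambda_i)$ by $\pm\sigma/\sqrt{KT}$ along the unit vector proportional to $(|x_i|y^{[i]})$.
- Move $(\varphi_t)$ by $\pm\sigma/\sqrt{KN}$ along the analogous unit vector.
- Move $\gamma_k$ by $\pm\sigma/\sqrt{NT}$.

By A3 all parameters stay in $[1/2,1]$. In each pair the two signals differ by at most $2\sigma$ in Frobenius norm, so the Kullback–Leibler divergence is at most $2$. The squared difference between the two values of $\mu$ is at least $c$ times the corresponding term of (3). Now apply (F4).

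*The fourth term.* Put
$$\delta=\frac{\sigma}{24\sqrt{KT+N\Lambda}},\qquad\lambda_+=1,\qquad\lambda_-=1-\delta.$$
We define two priors, labeled $+$ and $-$. Under both, $\gamma_j=1$, $\varphi_t=1$ for $t\le T_0$, and the $\lambda_i$ are independent and uniform on $\{\lambda_+,\lambda_-\}$. Under the prior $\pm$, set $\varphi_t=\lambda_\mp$ for $t>T_0$.

Let $W_i$ collect the outcomes of unit $i$ up to time $T_0$ in all layers. Let $f_\pm$ be its density when $\lambda_i=\lambda_\pm$, suppressing the dependence on $i$. By Pinsker's inequality, $\int\min(f_+,f_-)\ge1-\delta\sqrt{KT}/(2\sigma)\ge1/2$.

Under the prior $\pm$, declare unit $i$ a *control* at time $T_0$, independently across units, with probability
$$\mathbf 1\{\lambda_i=\lambda_\pm\}\,\frac{\min(f_+,f_-)(W_i)}{f_\pm(W_i)}.$$
Controls never adopt. Every other unit adopts in layer $j$ at time $T_0+L_j+1$, or never if this exceeds $T$. This rule satisfies (2).

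Under both priors, $W_i$ has sub-density $\frac12\min(f_+,f_-)$ on the event that $i$ is a control, and $\frac12\max(f_+,f_-)$ on its complement. So the pre-period data and the control labels have the same joint law. We may reveal the labels to the statistician.

For a control, $\lambda_i\varphi_t=\lambda_+\lambda_-$ when $t>T_0$ under both priors. Its later outcomes therefore also have the same law. Any other unit has at most $\Lambda$ observations after $T_0$. Given the past, their law is a Gaussian mixture, and the means of any two components under either prior differ by at most $2\delta$ in each coordinate.

By the chain rule and convexity, the divergence between the two laws of the data is at most $2N\Lambda\delta^2/\sigma^2$. Their total variation distance is thus at most $1/24$.

To enforce A1 for every realization of $(\lambda_i)$, modify the rule as follows. If fewer than one eighth of some residue class are controls, nobody adopts. This is decided at time $T_0$, so (2) still holds. Each unit is a control with probability at least $1/4$, independently of the others. By Hoeffding's inequality and A3, the modification acts with probability at most $1/24$. Both priors are now supported on $\mathcal P$, and the two laws of the data are within total variation distance $1/8$.

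Under both priors, $\mu$ lies in $[(1-\delta)^2\mu_0,\mu_0]$, an interval of length at most $2\delta\mu_0$. We may assume that $\check\mu$ also takes values there. Then
$$|\mathbb E_+\check\mu-\mathbb E_-\check\mu|\le\delta\mu_0/4,\qquad\mathbb E_-\mu-\mathbb E_+\mu=\delta(1-\delta/2)\mu_0\ge\delta\mu_0/2.$$
So $|\mathbb E_\pm(\check\mu-\mu)|\ge\delta\mu_0/8$ under one of the priors. The maximal risk is at least $\delta^2\mu_0^2/64$, which is of the order of the fourth term. ∎

### S1.3 Proofs for Section 4

**Proof of Corollary 3.** For the chosen $x$ and $y$, we have $\|y\|_2^2\le\kappa\|y\|_1^2/T$, and $\Upsilon$ has the order stated in the corollary. Moreover,
$$\widehat\theta-\theta=\widehat\mu-\mu-\sum_{i,t}x_iy_t\mathbf 1\{t<A_{ik}\}\mathcal E_{itk}.\tag{S8}$$
The weights in this sum are predictable, so its second moment is at most $\sigma^2/(NT)$. Theorem 1 gives the upper bound.

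Let $\mathcal R$ be the minimax risk for $\theta$. Reversing (4) turns any estimator of $\theta$ into one of $\mu$, so Theorem 2 gives $2\mathcal R+2\sigma^2/(NT)\ge c\Upsilon$.

Next repeat the perturbation of $\gamma_k$, with half of each residue class, rounded down, adopting deterministically at $T_0+1$. Then $\theta$ equals $\gamma_k$ times a factor bounded below by $c$, so $\mathcal R\ge c\sigma^2/(NT)$. Combining the two inequalities gives $\mathcal R\gtrsim\Upsilon$. ∎

For Theorem 4 the number of layers is fixed, and constants may now depend on it. We extend (5) to general instruments by using
$$\omega(S,\mathbf a)=N^{-1}Z_SG(S)^{-\top}\mathbf a,\qquad\psi(B,\mathbf c)=Q_B(V_B^\top Q_B)^{-1}\mathbf c.\tag{S9}$$
These are the least-norm weights when $Z$ and $Q_B$ equal $U$ and $V_B$ times invertible matrices.

**Lemma S4.** *Suppose $N\Lambda\ge KT$. Consider two sets of inputs to (5) and (S9), with the same adoption times. In both, let the following have norm at most $C$: the rows of $U$ and $V$, the matrices $\mathcal C_j^{\pm1}$, $Z/\sqrt N$ and $|B|^{1/2}Q_B$, and the inverses in (S9). Suppose the rows of $U$ and $V$, the cores, $Z/\sqrt N$ and $|B|^{1/2}Q_B$ differ by at most $\varepsilon$ between the two sets. Then the resulting weights $h$ and $h'$ satisfy*
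$$\sigma\|h\|_F\le C\Upsilon^{1/2},\qquad\sigma\|h-h'\|_F\le C\varepsilon\Upsilon^{1/2}.$$

*Proof.* All vectors $\omega$ in (5) have norm at most $C\|x\|_1/\sqrt N$. All vectors $\psi(B,\cdot)$ have norm at most $C\|y\|_1|B|^{-1/2}$. Their differences between the two sets of inputs obey the same bounds multiplied by $\varepsilon$. This handles all but the last sum in (5).

For that sum, write
$$\omega(S_b,\mathbf a)-\omega(S_{b+1},\mathbf a)=N^{-1}\{Z_{D_b}-Z_{S_{b+1}}G_{b+1}^{-\top}\Delta_b^\top\}G_b^{-\top}\mathbf a,\tag{S10}$$
where restricted matrices are padded with zero rows. Since the $D_b$ are disjoint,
$$\sum_b\|Z_{D_b}\|_F^2\le CN,\qquad\sum_b\|\Delta_b\|\le C,$$
$$\sum_b\|Z_{D_b}-Z'_{D_b}\|_F^2\le C\varepsilon^2N,\qquad\sum_b\|\Delta_b-\Delta'_b\|\le C\varepsilon.$$
So the squared norms of (S10) sum to at most $C\|x\|_1^2/N$. Those of its differences sum to at most $C\varepsilon^2\|x\|_1^2/N$. Distinct blocks occupy disjoint columns, and $\sum_j\pi_j^2/\ell_j\le C/\Lambda$. The claim follows. ∎

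**Proof of Theorem 4.** (i) We first linearize (S3). By (S4) and Doob's inequality, $\max_b\|\Xi_b-I_r\|=O_P(\epsilon_j)$, and $\epsilon_j\le\iota\to0$. The drift $\sum_b\Xi_b(\mathbb E_b\rho_b)\mathcal C_j\bar{\mathbf c}_b$ is $O_P(\epsilon_j^2\|y\|_1)$.

Put $\rho_b^\circ=\chi_bG_b^{-1}(\xi_b-\Delta_bG_{b+1}^{-1}\eta_b)$, which is conditionally centered. By (S5) and (S6), $\mathbb E_b\|\rho_b-\rho_b^\circ\|^2\le C\epsilon_j^4d_b$. By (F5), we may therefore replace $\Xi_b$ by $I_r$ and $\rho_b-\mathbb E_b\rho_b$ by $\rho_b^\circ$ in the martingale part. This gives
$$\widehat g_j-\Gamma_j\beta=G_0\sum_b(\rho_b^\circ\mathcal C_j\bar{\mathbf c}_b+\nu_b)+o_P\big(\epsilon_j\|y\|_1+\sigma\|y\|_2/\sqrt N\big).$$
After multiplication by $\pi_j\|x\|_1$, the sum is $O_P(\Upsilon^{1/2})$ and the remainder is $o_P(\Upsilon^{1/2})$.

Insert this expansion and the first form of (S1) into (S7). Each resulting term contains one noise factor and is $O_P(\Upsilon^{1/2})$. By Lemma S2, replacing $\widehat\Gamma_j$ by $\Gamma_j$ and $\widehat U$ by $U^*$ in their coefficients costs $O_P(\iota\Upsilon^{1/2})$. On $\mathcal A$ we also have
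$$\rho_b^\circ=G_b^{-1}(\xi_b+\eta_b)-G_{b+1}^{-1}\eta_b.$$
Collecting terms gives
$$\widehat\mu^F-\mu^F=\langle h^F_{Z,Q},\mathcal E\rangle+o_P(\Upsilon^{1/2}),$$
where $h^F_{Z,Q}$ is (5) with the weights (S9). Indeed, the first term of (S7) produces the first term of (5). The two other terms containing $\zeta_j$ produce the second. The $\nu_b$ produce the third, and the $\rho_b^\circ$ produce the fourth.

Set the weights of a step in $h^F_{Z,Q}$ to zero if its matrices are not regular, which changes nothing on $\mathcal A$. Then $h^F_{Z,Q}-h^F$ is predictable for the filtration consisting of $\mathcal H_\star$ followed by the $\mathcal H_{jb}$. Lemmas S1 and S4 give $\sigma\|h^F_{Z,Q}-h^F\|_F\le C\iota\Upsilon^{1/2}$ on $\mathcal A$. By (F5) we may replace $h^F_{Z,Q}$ with $h^F$. Adding the folds proves the expansion.

With least-norm weights, (5) is unchanged by the reparametrization
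$$(U_F,\mathcal C_j,v_t)\mapsto(U^*,\Gamma_j,R^{-1}v_t).$$
On $\mathcal A$, Lemma S2 and Lemma S1(b),(d) show that the rows of $\widehat U$, the $\widehat\Gamma_j$ and the $\widehat v_t$ are uniformly within $C\iota$ of these quantities. Lemma S4 gives $\sigma\|\widehat h-h\|_F\le C\iota\Upsilon^{1/2}$ and $\sigma\|h\|_F\le C\Upsilon^{1/2}$. This proves the claim about $\widehat{\mathsf v}$.

(ii) Write $\mathsf w=\langle h,\mathcal E\rangle$ and $\mathsf v=\sigma^2\|h\|_F^2$. Given the coins, $h_{\bullet t\bullet}$ is $\mathcal F_{t-1}$-measurable. Hence $\mathbb E\exp(\lambda\mathsf w-\lambda^2\mathsf v/2)\le1$ for every real $\lambda$.

Integrate over $\lambda\sim\mathcal N(0,1/\Upsilon)$ and apply Markov's inequality. For every $\alpha'\in(0,1)$,
$$\mathbb P\left\{\mathsf w^2\ge(\Upsilon+\mathsf v)\log\frac{\Upsilon+\mathsf v}{\Upsilon\alpha'^2}\right\}\le\alpha'.$$
Take $\alpha'>\alpha$. By (i), the probability that the interval misses $\mu$ is at most $\alpha'+o(1)$. Now let $\alpha'\downarrow\alpha$. The length bound follows from $\widehat{\mathsf v}=O_P(\Upsilon)$.

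(iii) The additional weights in (S8) are observed and predictable, and have squared norm at most $1/(NT)\le C\Upsilon/\sigma^2$. So (i) and (ii) carry over.

For the normal limit, view $\mathsf v$ as a function of the $N$ independent pairs formed by $A_{i\bullet}$ and the coin of unit $i$. Call a configuration *good* if the Gram bounds of Lemma S1(b) hold. On good configurations, (5) and (S10) with $Z=U$ show that the weights of any one unit have squared norm at most $C\Upsilon/(\sigma^2N)$.

Let two good configurations differ in $n'$ units. Then each $\mathbf a_j$ and each $G_b$ changes by at most $Cn'/N$, and $\sum_b\|\Delta_b-\Delta_b'\|\le Cn'/N$. As in Lemma S4, the weights of the unchanged units move by at most $C(n'/N)\Upsilon^{1/2}/\sigma$ in Frobenius norm. Therefore $|\mathsf v-\mathsf v'|\le Cn'\Upsilon/N$.

Extend $\mathsf v$ from good configurations to all configurations with the same Lipschitz constant in Hamming distance. By the Efron–Stein inequality, the extension has variance at most $C\Upsilon^2/N$. Thus $\mathsf v=\mathsf v_0+o_P(\Upsilon)$ for a deterministic $\mathsf v_0$. The assumption on $\widehat{\mathsf v}$ gives $\mathsf v_0\gtrsim\Upsilon$.

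Set the weights to zero from the first period in which the accumulated variance would exceed $2\mathsf v_0$. This modification is predictable, and is inactive with probability tending to one. For the modified weights, Gaussianity gives
$$\mathbb E\exp\{\mathrm i\lambda\mathsf w/\sqrt{\mathsf v_0}+\lambda^2\mathsf v/(2\mathsf v_0)\}=1.$$
By bounded convergence, the characteristic function of $\mathsf w/\sqrt{\mathsf v_0}$ tends to $e^{-\lambda^2/2}$. Part (i) and Slutsky's lemma complete the proof. ∎

## S2 Auxiliary probabilistic results

**(F1)** Let $E$ be an $N\times q$ matrix with independent centered entries that are sub-Gaussian with variance proxy $\sigma^2$. Then $\|E\|\le C\sigma\sqrt{N+q}$ with probability at least $1-2e^{-(N+q)}$ (Vershynin, 2018, Theorem 4.4.5).

**(F2)** Let $M$ have rank $r$, and let $\bar U$ and $\widehat{\bar U}$ contain the leading $r$ left singular vectors of $M$ and $M+E$. Then $\|\widehat{\bar U}-\bar UO'\|_F\le C\|E\|/\sigma_r(M)$ for some orthogonal $O'$. This form of Wedin's theorem follows from $\|(I-\widehat{\bar U}\widehat{\bar U}^\top)M\|\le\sigma_{r+1}(M+E)+\|E\|\le2\|E\|$.

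**(F3)** Let $X_i$ be independent positive semidefinite $r\times r$ matrices with $\|X_i\|\le1$, and put $a=\lambda_{\min}(\sum_i\mathbb EX_i)$. Then $\mathbb P\{\lambda_{\min}(\sum_iX_i)\le a/2\}\le re^{-a/8}$ (Tropp, 2012, Theorem 1.1).

**(F4)** Suppose two laws have Kullback–Leibler divergence at most $2$, and their parameters differ by $d$. Then every estimator has mean squared error at least $e^{-2}d^2/16$ under one of them (Tsybakov, 2009, Theorem 2.2).

**(F5)** If the conditional second moments of an array of martingale differences sum to $o_P(s^2)$, for a deterministic sequence $s$, then the differences sum to $o_P(s)$. To see this, stop before the accumulated conditional second moment exceeds $\varepsilon s^2$ and apply Chebyshev's inequality.
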